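\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\zl}{\underline{z}}
\newcommand{\zu}{\overline{z}}

\begin{document}

\begin{center}
{\Large\textbf{Heterogeneity Reveals the First Stage:\\ Point Identification of the Marginal Treatment Effect\\[3pt] under Arbitrary Misclassification}}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} I point identify the marginal treatment effect (MTE) when the treatment is misclassified in an arbitrary way or is not recorded at all. The argument uses a continuous instrument of known direction and needs no covariates, proxies or validation data. I assume that, conditional on the resistance to treatment, each potential outcome follows an exponential family whose dimension, sufficient statistics and parameters are all unknown. In this class, the true first stage is identified if and only if the causal odds ratio is nowhere constant in the resistance. The class contains Gaussian copula selection models with arbitrary marginals. Variants cover normal mixtures, additive errors with unknown distributions and proportional hazards. Under regularity conditions, an estimator that uses no treatment data converges at the rate of local instrumental variables with the true treatment.

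\section{Introduction}

Treatment status is often recorded with error. A court database may store a trial judge's sentence that was later reversed on appeal, and survey respondents misreport their schooling (Black et al., 2003). The researcher still sees how outcomes respond to an instrument, but no longer sees how many people the instrument moves into treatment. Possebom (2021) shows that the local instrumental variable (LIV) estimand then equals the marginal treatment effect (MTE) times an unknown function: the ratio between the slopes of the true and the mismeasured propensity scores. He signs the MTE by assuming that this ratio is positive, and bounds it by assuming that the ratio lies in a known interval $[1/c,c]$. The relative width of the bounds is therefore chosen by the researcher. This leaves open whether the data can reveal the ratio.

In this paper, I show that they can in a large class of selection models, and I characterize exactly when they do. Misclassification is left unrestricted. It may depend on the instrument, on the potential outcomes and on the resistance to treatment. The recorded treatment is needed at most to learn the direction in which the instrument acts.

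The idea is the following. A small increase in the instrument removes the untreated outcomes of the marginal agents from the observed distribution and adds their treated outcomes. The derivative of the outcome density is thus a difference $H_1(y,z)-H_0(y,z)$ of two positive functions. Each integrates over $y$ to the true first stage, which is the slope of the true propensity score. Without restrictions, a common term can be added to both functions, and this is why the first stage is not identified. I prove that the decomposition is unique when $\log H_0$ and $\log H_1$ are finite sums of products of a function of $y$ and a function of $z$, provided that the two arms respond differently to selection. Neither these functions nor their number need be known, and they need only be measurable.

This leads to three results.

First, suppose that each potential outcome, conditional on the resistance, follows some unknown finite-dimensional exponential family. Then the first stage is point identified if and only if a form of essential heterogeneity holds (Theorem \ref{ThmID}). In that case, the data identify the MTE and the distributions of both potential outcomes at each margin. The restriction is needed for a single outcome. The MTE of every other outcome, including binary ones, then follows.

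Second, the identification is well posed. Under regularity conditions, the decomposition depends on the data in a Lipschitz way. A minimum distance estimator that selects the dimensions from the data converges at the rate of an LIV estimator that observes the true treatment (Theorem \ref{ThmEst}).

Third, the argument applies to many selection models in common use (Section \ref{Sexamples}). These include Gaussian copulas with arbitrary marginals, finite mixtures of normals, additive errors with unknown distributions, and proportional hazards with unknown baselines.

This work belongs to the literature on heterogeneous effects of an endogenous and misclassified treatment. Ura (2018), Acerenza et al.\ (2021), Tommasi and Zhang (2024) and Acerenza (2024) derive bounds on local average or marginal effects. The first two papers also give worst-case bounds that use no treatment data, and the second discusses parametric approaches. Other papers obtain point identification by restricting the measurement error. They use two measurements (Calvi et al., 2022), a variable excluded from the misclassification probabilities (Yanagi, 2019; Kasahara and Shimotsu, 2022), or nondifferential errors together with homogeneous effects (DiTraglia and Garc\'ia-Jimeno, 2019). Zhou and Tchetgen Tchetgen (2024) use two proxies of an unconfounded treatment. I restrict the outcomes instead, so my results complement the worst-case bounds.

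It is also related to switching regressions with unknown or imperfectly known regimes (Quandt, 1972; Lee and Porter, 1984), which rely on parametric error distributions. Heckman and Honor\'e (1990) identify the pure Roy model from aggregate earnings, using income maximization and observed skill prices. Classical results on mixtures take the family of components as known (Teicher, 1963). The closest idea is due to Kitamura and Laage (2018), who separate the components of a mixture of regressions with independent errors by using non-parallel regression functions. My heterogeneity condition plays the role of their non-parallel condition, and reduces to a version of it in Example \ref{Eadd}. Here, however, selection is endogenous and the components need not be shifts of a fixed distribution. Conditional exponential families with unknown statistics are also used, for a different problem, by Khemakhem et al.\ (2020).

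Section \ref{Sframework} sets out the model. Section \ref{Sid} gives the identification results, and Section \ref{Sest} treats estimation. Section \ref{Sexamples} contains examples and extensions, and Section \ref{Sconc} concludes. The longer proofs are in Appendix \ref{App}.

\section{Econometric Framework}\label{Sframework}

I use the generalized Roy model of Heckman et al.\ (2006), in the notation of Possebom (2021):
\begin{equation}\label{EqModel}
Y=Y_1D+Y_0(1-D),\qquad D=\mathbf{1}\{U\le P_D(Z)\}.
\end{equation}
Here $Z$ is the instrument (a judge's severity), $U$ is the latent resistance to treatment (the evidence in the defendant's favor), $D$ is the true treatment (the final ruling), and $Y_0,Y_1$ are potential outcomes in a Borel set $\cY\subseteq\mathbb{R}$. The researcher observes $(Y,T,Z)$, where $T$ is the recorded treatment (the trial sentence). The distribution of $T$ given all other variables is unrestricted. Covariates can be handled by conditioning on them.

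\begin{assumption}\label{A1}
$Z$ is independent of $(Y_0,Y_1,U)$, $U$ is uniform on $[0,1]$, and $\E|Y_0|+\E|Y_1|<\infty$.
\end{assumption}

\begin{assumption}\label{A2}
$Z$ has a positive density on $\cZ=[\zl,\zu]$. The function $P_D\colon\cZ\to[0,1]$ is absolutely continuous, with $P_D'>0$ almost everywhere.
\end{assumption}

These are the usual exogeneity and relevance conditions. The range $\cU=P_D(\cZ)$ may be a short interval. The sign in Assumption \ref{A2} means that the direction of the instrument is known. It is known, for example, if the true and mismeasured propensity scores move in the same direction (Possebom, 2021, Assumption 5). Some such information is necessary, since otherwise the labels ``treated'' and ``untreated'' could be exchanged.

The remaining assumptions use three definitions. A \emph{kernel} is a measurable function of two variables. It has \emph{finite rank} if it is a finite sum of products of a measurable function of the first variable and a measurable function of the second. A \emph{block} is a product $A\times B$ of two sets of positive measure. A kernel is \emph{additive} on a block if, almost everywhere on that block, it is a function of the first variable plus a function of the second.

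Fix a known $\sigma$-finite measure $\lambda$ on $\cY$, such as Lebesgue measure on an interval. The sets $\cZ$ and $\cU$ carry Lebesgue measure.

\begin{assumption}\label{A3}
For $d\in\{0,1\}$ and almost every $u\in\cU$, the distribution of $Y_d$ given $U=u$ has a $\lambda$-density of the form
\begin{equation}\label{EqExp}
f_d(y\mid u)=\exp\Big(\sum_{r=1}^{R}\gamma_{dr}(y)\,\eta_{dr}(u)\Big),
\end{equation}
where the integer $R$ and the real Borel functions $\gamma_{dr}$ and $\eta_{dr}$ are unknown.
\end{assumption}

Assumption \ref{A3} says that $\log f_d$ has finite rank. The base density and the normalizing constant are two of the terms in the sum. The family may differ between the two arms, and the assumption does not depend on whether the outcome is measured in levels, logarithms or ranks. Always-takers and never-takers are unrestricted.

\begin{assumption}\label{A4}
There is no block of $\cY\times\cU$ on which $\log f_1-\log f_0$ is additive.
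\end{assumption}

To interpret Assumption \ref{A4}, consider the causal odds ratio
\[
\frac{f_1(y\mid u)/f_1(y'\mid u)}{f_0(y\mid u)/f_0(y'\mid u)}.
\]
It measures how punishment changes the odds of outcome $y$ against outcome $y'$ for defendants at margin $u$. Assumption \ref{A4} requires that, on every block, this effect depend on $u$. It is thus a distributional form of essential heterogeneity (Heckman et al., 2006). If $\lambda$ is Lebesgue measure on an interval and the densities are real analytic, it suffices that the odds ratio vary with $u$ for one pair $(y,y')$. The assumption fails if there is no selection. It also fails if $\lambda$ has an atom.

\section{Point Identification of the MTE with a Misclassified Treatment}\label{Sid}

As in Possebom (2021), the target is the MTE at the margin defined by each value of the instrument,
\[
\theta(z)=\E[Y_1-Y_0\mid U=P_D(z)].
\]
A \emph{structure} consists of $P_D$ and a distribution of $(Y_0,Y_1,U,T,Z)$. An object is \emph{identified} if it takes the same value, up to null sets, in every structure that satisfies Assumptions \ref{A1}--\ref{A3} and generates the observed distribution of $(Y,T,Z)$. Competing structures may have any finite rank, and they need not satisfy Assumption \ref{A4}.

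Define
\[
H_d(y,z)=P_D'(z)\,f_d(y\mid P_D(z)),\qquad L_d=\log H_d,\qquad S=H_1-H_0.
\]
By \eqref{EqModel} and Assumption \ref{A1}, for every Borel set $A$,
\[
\Pb[Y\in A\mid Z=z]=\int_0^{P_D(z)}\Pb[Y_1\in A\mid U=u]\,du+\int_{P_D(z)}^1\Pb[Y_0\in A\mid U=u]\,du .
\]
This expression is continuous in $z$, so the data determine it at every $z$. A change of variables gives the distributional LIV identity (see Carneiro and Lee, 2009)
\begin{equation}\label{EqRF}
\Pb[Y\in A\mid Z=z]-\Pb[Y\in A\mid Z=\zl]=\int_{\zl}^{z}\!\int_A S(y,\zeta)\,d\lambda(y)\,d\zeta .
\end{equation}
Hence $S$ is identified. The problem is to split it into $H_1$ and $H_0$. The next proposition is the tool for doing so.

\begin{proposition}[Separation of Exponentials]\label{PropSep}
Let $L_1,\dots,L_J$ and $Q_1,\dots,Q_J$ be any complex finite-rank kernels on a product of two $\sigma$-finite measure spaces. Suppose that $\sum_{j}Q_je^{L_j}=0$ almost everywhere. Then the product space is, up to a null set, a countable union of blocks with the following property. For each block, $\{1,\dots,J\}$ can be partitioned into classes such that, on that block,
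\begin{enumerate}
\item[(a)] $L_i-L_j$ is additive whenever $i$ and $j$ are in the same class;
\item[(b)] $\sum_{j\in C}Q_je^{L_j}=0$ for every class $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof reduces the measurable problem to an analytic one, and then studies a shortest linear relation among the exponentials. See Appendix \ref{ProofSep}.
\end{proof}

\begin{corollary}[Unique Decomposition]\label{CorUnique}
Let $L_0,L_1$ be real finite-rank kernels whose difference is additive on no block.
\begin{enumerate}
\item[(a)] If $\tilde L_0,\tilde L_1$ are real finite-rank kernels and $e^{\tilde L_1}-e^{\tilde L_0}=e^{L_1}-e^{L_0}$, then $\tilde L_0=L_0$ and $\tilde L_1=L_1$.
\item[(b)] If $Q_0,Q_1$ are finite-rank kernels and $Q_1e^{L_1}=Q_0e^{L_0}$, then $Q_0=Q_1=0$.
\end{enumerate}
All equalities hold almost everywhere.
\end{corollary}

\begin{proof}
For (a), apply Proposition \ref{PropSep} to $e^{L_1}-e^{L_0}-e^{\tilde L_1}+e^{\tilde L_0}=0$. On each block, $L_1$ and $L_0$ belong to different classes. Each class sums to zero, so it contains both a positive and a negative term. The classes must therefore be $\{L_1,\tilde L_1\}$ and $\{L_0,\tilde L_0\}$. In (b), each of the two terms forms its own class on every block.
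\end{proof}

\begin{theorem}[Point Identification]\label{ThmID}
Suppose Assumptions \ref{A1}--\ref{A3} hold. The first stage $P_D'$ is identified if and only if Assumption \ref{A4} holds. More precisely:
\begin{enumerate}
\item[(a)] Under Assumption \ref{A4}, the distribution of $(Y,Z)$ identifies $H_0$ and $H_1$. It therefore identifies
\[
P_D'(z)=\int H_1(y,z)\,d\lambda(y),\qquad f_d(y\mid P_D(z))=\frac{H_d(y,z)}{P_D'(z)},
\]
and
\begin{equation}\label{EqTheta}
\theta(z)=\frac{\int y\,S(y,z)\,d\lambda(y)}{\int H_1(y,z)\,d\lambda(y)} .
\end{equation}
\item[(b)] If $\log f_1-\log f_0$ is additive on a block, then $P_D'$ is not identified. Neither is $\theta$, provided that the MTE is not almost everywhere zero at the margins of that block.
\end{enumerate}
\end{theorem}

\begin{proof}
By Assumption \ref{A2}, $P_D$ is a bijection from $\cZ$ to $\cU$ that preserves null sets in both directions. The kernels $L_d=\log P_D'(z)+\log f_d(y\mid P_D(z))$ have finite rank in every structure. Under Assumption \ref{A4}, the true $L_1-L_0$ is additive on no block of $\cY\times\cZ$. Part (a) now follows from \eqref{EqRF} and Corollary \ref{CorUnique}(a).

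For part (b), I relabel as never-takers some marginal agents whose outcome distribution is the same in both arms. Appendix \ref{ProofID} gives the construction.
\end{proof}

Theorem \ref{ThmID} needs no large support for the instrument and no condition on the tails of the outcome. Moreover, the first stage is common to all outcomes, which has the following consequence.

\begin{corollary}[Other Outcomes]\label{CorOther}
Suppose Assumptions \ref{A1}--\ref{A4} hold for $Y$. Let $W=W_1D+W_0(1-D)$ be any observed outcome such that $W_0,W_1$ are integrable and $(W_0,W_1,U)$ is independent of $Z$. Then
\begin{align*}
\E[W_1-W_0\mid U=P_D(z)]&=\frac{d\,\E[W\mid Z=z]/dz}{P_D'(z)},\\
\E[W_1-W_0\mid P_D(z)<U\le P_D(z')]&=\frac{\E[W\mid Z=z']-\E[W\mid Z=z]}{\int_z^{z'}P_D'(\zeta)\,d\zeta}
\end{align*}
are identified, for almost every $z$ and for all $z<z'$ respectively.
\end{corollary}

\begin{proof}
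The two formulas follow from the computation that gave \eqref{EqRF}, applied to the mean of $W$. Theorem \ref{ThmID} identifies their denominators.
\end{proof}

For example, a continuous measure of later earnings can supply the first stage for a binary recidivism indicator. The ratio that Possebom (2021) confines to $[1/c,c]$ is now identified, since the mismeasured propensity score is observed. If the overall treatment rate $\E[D]$ is known, it fixes the level of $P_D$, and the MTE is then identified as a function of $u\in\cU$.

\begin{remark}\label{RemDense}
Assumption \ref{A3} carries real identifying content, and the conclusion cannot hold uniformly over all ranks. Suppose that $\cY$ is a compact interval with Lebesgue measure and that $H_0,H_1$ are continuous and positive. Subtracting a small constant from both, as in Appendix \ref{ProofID}, changes the first stage but not the data. By the Stone--Weierstrass theorem, the resulting log densities are uniform limits of finite-rank ones. The next section shows that, at a fixed rank and under a regularity condition, this instability disappears.
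\end{remark}

\section{Estimation}\label{Sest}

In this section, $\cY=[\underline y,\overline y]$ and $\lambda$ is Lebesgue measure. Fix a constant $C_0$. Let $\cL_R$ be the set of real kernels on $\cY\times\cZ$ that have rank at most $R$, are bounded by $C_0$ and are $C_0$-Lipschitz. Write $L_d(y,z)=g_d(y)^\top k_d(z)$ with vectors of the smallest possible length $R_d$, and define the stacked vectors
\[
a(y,z)=\begin{pmatrix}H_1(y,z)\,k_1(z)\\-H_0(y,z)\,k_0(z)\end{pmatrix},\qquad
b(y,z)=\begin{pmatrix}H_1(y,z)\,g_1(y)\\-H_0(y,z)\,g_0(y)\end{pmatrix}.
\]

\begin{assumption}\label{A5}
$L_d\in\cL_{R_d}$ for $d\in\{0,1\}$. For every $y$, the components of $a(y,\cdot)$ are linearly independent functions. For every $z$, so are the components of $b(\cdot,z)$.
\end{assumption}

The independence conditions hold automatically for almost every $y$ and almost every $z$. Otherwise, a measurable choice of null vectors would contradict Corollary \ref{CorUnique}(b). Assumption \ref{A5} excludes the remaining points, such as a margin at which the two outcome distributions coincide.\footnote{For an example satisfying Assumptions \ref{A1}--\ref{A5}, take $\cY=[0,1]$, $\cZ=[1,2]$, $P_D(z)=e^{z-2}$, $f_0=1$ and $f_1=e^{yz-\psi(z)}$, with $\psi(z)=\log((e^z-1)/z)$. Up to the factor $H_0$ and signs, the components of $b$ are $yf_1$, $f_1$ and $1$, which are independent in $y$. Those of $a$ are $zf_1$, $(z-2-\psi)f_1$ and $z-2$. They are independent in $z$ because, at $z=2\pi i$, they have a pole, a branch point and no singularity, respectively.}

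For a continuous kernel $\Delta$, let
\[
I_1\Delta(y,z)=\int_{\underline y}^y\Delta(y',z)\,dy',\quad I_2\Delta(y,z)=\int_{\zl}^z\Delta(y,z')\,dz',\quad \|\Delta\|_*=\|I_1\Delta\|_\infty+\|I_2\Delta\|_\infty .
\]
By \eqref{EqRF}, $I_1S=\partial_z\Pb[Y\le y\mid Z=z]$. When $Y$ has a conditional density, $I_2S=f_{Y|Z}(y\mid z)-f_{Y|Z}(y\mid\zl)$. Both are reduced-form objects. Let $\hat I_1$ and $\hat I_2$ estimate them with sup-norm errors $O_p(r_n)$, where $r_n\to0$. For a pair $\tilde L=(\tilde L_0,\tilde L_1)$, put $\tilde S=e^{\tilde L_1}-e^{\tilde L_0}$ and
\[
\hat C(\tilde L)=\|I_1\tilde S-\hat I_1\|_\infty+\|I_2\tilde S-\hat I_2\|_\infty .
\]

Choose $\tau_n\to0$ with $\tau_n/r_n\to\infty$. Among the pairs of ranks for which the minimum of $\hat C$ over $\cL_{\tilde R_0}\times\cL_{\tilde R_1}$ is at most $\tau_n$, select one with the smallest sum. If there is none, select any pair. Let $\hat L$ be a minimizer for the selected ranks. Obtain $\hat P_D'$ and $\hat\theta$ by inserting $\hat H_d=e^{\hat L_d}$ in the formulas of Theorem \ref{ThmID}(a).

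\begin{theorem}[Stability and Rate of Convergence]\label{ThmEst}
Suppose Assumptions \ref{A1}--\ref{A5} hold.
\begin{enumerate}
\item[(a)] There is a constant $C$, depending on the structure and on $C_0$, such that
\[
\max_{d}\|\tilde L_d-L_d\|_\infty\le C\,\|\tilde S-S\|_*\qquad\text{for all }\tilde L\in\cL_{R_0}\times\cL_{R_1}.
\]
\item[(b)] The selected ranks equal $(R_0,R_1)$ with probability tending to one, and
\[
\|\hat P_D'-P_D'\|_\infty+\|\hat\theta-\theta\|_\infty=O_p(r_n).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{CorUnique}(a) gives global uniqueness, and Corollary \ref{CorUnique}(b) shows that the linearized problem is injective. Appendix \ref{ProofEst} combines these facts with a compactness argument.
\end{proof}

To interpret the rate, consider a random sample in which the density of $Z$ is bounded above and away from zero. Suppose that $I_1S$ is H\"older of order $s\ge1$ in $z$, uniformly in $y$, and that $f_{Y|Z}$ is H\"older of order $s$ in both arguments. Standard local polynomial estimators have sup-norm rate $(\log n/n)^{s/(2s+3)}$ for $I_1S$, and the faster rate $(\log n/n)^{s/(2s+2)}$ for $I_2S$. Hence
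\[
r_n=(\log n/n)^{s/(2s+3)}.
\]
This is the optimal rate for the derivative of a regression function of that smoothness (Stone, 1982), and so it is the rate of nonparametric LIV when $D$ is observed. The theorem holds for each fixed structure. Its constant can be large when Assumption \ref{A4} nearly fails.

\section{Examples and Extensions}\label{Sexamples}

Throughout this section, a function is \emph{nowhere flat} if it is constant on no set of positive Lebesgue measure.

\subsection{Models Covered by Theorem \ref{ThmID}}

\begin{example}[Gaussian Copula with Arbitrary Marginals]
As in Lee (1983), let $(Y_d,U)$ have a Gaussian copula with correlation $\rho_d\in(-1,1)$. Let the marginal distributions $F_d$ have arbitrary positive densities on a common interval. With $\kappa_d=\rho_d/(1-\rho_d^2)$ and $\Phi$ the standard normal distribution function,
\[
\log f_d(y\mid u)=\kappa_d\,\Phi^{-1}(F_d(y))\,\Phi^{-1}(u)+\text{an additive kernel}.
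\]
Thus Assumption \ref{A3} holds. Assumption \ref{A4} holds exactly when $\kappa_1\Phi^{-1}\circ F_1-\kappa_0\Phi^{-1}\circ F_0$ is nowhere flat. For normal marginals with standard deviations $\sigma_d$, this means $\kappa_1/\sigma_1\ne\kappa_0/\sigma_0$. The researcher does not need to know that the copula is Gaussian.
\end{example}

\begin{example}[Unrestricted Means and Variances]
Let $Y_d$ given $U=u$ be normal with arbitrary mean $m_d(u)$ and variance $s_d^2(u)>0$. Assumption \ref{A3} holds. Assumption \ref{A4} holds exactly when the pair $(m_1/s_1^2-m_0/s_0^2,\;1/s_1^2-1/s_0^2)$ is nowhere flat on $\cU$.
\end{example}

\subsection{Extension: Finite Mixtures}

\begin{proposition}[Mixtures of Exponential Families]\label{PropMix}
Replace Assumptions \ref{A3} and \ref{A4}, in the true and in the competing structures, by the following condition. Each $f_d$ is a finite sum $\sum_j e^{\ell_{dj}}$ with real finite-rank kernels $\ell_{dj}$, and no difference $\ell_{1j}-\ell_{0k}$ is additive on any block. Then the conclusions of Theorem \ref{ThmID}(a) hold.
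\end{proposition}

\begin{proof}
Expand $H_1-H_0-\tilde H_1+\tilde H_0=0$ into its components and apply Proposition \ref{PropSep}. On a block, no class contains components of both $H_1$ and $H_0$, or of both $\tilde H_1$ and $\tilde H_0$. Every class contains terms of both signs. Hence each class consists either of components of $H_1$ and $\tilde H_1$, or of components of $H_0$ and $\tilde H_0$. Summing the classes of each kind gives $\tilde H_d=H_d$.
\end{proof}

\begin{example}[Mixtures of Normals]
Let $U$ be the rank of a latent index $V$, and let each $(Y_d,V)$ be a finite mixture of nondegenerate bivariate normals. The number of components is unknown. Each log component is quadratic in $(y,v)$. Proposition \ref{PropMix} applies when no treated component has the same coefficient on $yv$ as an untreated component.
\end{example}

\subsection{Extension: Characteristic and Survival Functions}

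The finite-rank restriction can be placed on a transform of the distribution. Let $h_t(y)$, for $t>0$, be a known jointly measurable function with $|h_t|\le1$ and $h_t(y)\to1$ as $t\downarrow0$ for every $y\in\cY$. Put $K_d(t,u)=\E[h_t(Y_d)\mid U=u]$.

\begin{proposition}[Identification from a Transform]\label{PropTrans}
Replace Assumption \ref{A3}, in the true and in the competing structures, by the following condition. For some $\bar t>0$, each $K_d$ is the exponential of a complex finite-rank kernel on $(0,\bar t)\times\cU$. If the true ratio $K_1/K_0$ has the form $\alpha(t)\beta(u)$ on no block, then $P_D'$ and $\theta$ are identified.
\end{proposition}

\begin{proof}
Redefine $H_d(t,z)=P_D'(z)K_d(t,P_D(z))$. As in \eqref{EqRF}, $H_1-H_0=\partial_z\E[h_t(Y)\mid Z=z]$ is identified. Given a competing structure, apply Proposition \ref{PropSep} to $H_1-H_0-\tilde H_1+\tilde H_0=0$ for $t$ below both values of $\bar t$. On each block, $H_1$ and $H_0$ lie in different classes, and no class is a singleton. Thus, at almost every $(t,z)$, either $\tilde H_1=H_1$ or $\tilde H_0=-H_1$.

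By Fubini's theorem, for almost every $z$ one of these equalities holds along a sequence $t\downarrow0$. Dominated convergence gives $\tilde P_D'(z)=\pm P_D'(z)$, and Assumption \ref{A2} excludes the minus sign. Finally, $\theta(z)=(d\,\E[Y\mid Z=z]/dz)/P_D'(z)$.
\end{proof}

\begin{example}[Additive Errors with Unknown Distributions]\label{Eadd}
Let $Y_d=m_d(U)+\varepsilon_d$, where $\varepsilon_d$ has mean zero and is independent of $U$. With $h_t(y)=e^{ity}$, we have $K_d=\E[e^{it\varepsilon_d}]\,e^{itm_d(u)}$, and the first factor does not vanish near $t=0$. If $K_1/K_0$ is a product on $A\times B$, then $m_1-m_0$ is almost everywhere constant on $B$. So the MTE is identified whenever it is nowhere flat.
\end{example}

\begin{example}[Time to Recidivism]
Let the outcome be a positive duration censored at a fixed horizon $\bar t$, and take $h_t(y)=\mathbf 1\{y>t\}$. Under proportional hazards, $K_d(t,u)=\exp(-\Lambda_d(t)\,r_d(u))$ for $t<\bar t$, with $\Lambda_d$ and $r_d$ unknown. The first stage is identified if $\Lambda_1r_1-\Lambda_0r_0$ is additive on no block. With a common, strictly increasing $\Lambda_0=\Lambda_1$, this means that $r_1-r_0$ is nowhere flat. The dates of new offenses within the follow-up window then identify the MTE on the recidivism indicator, without any record of the appeals.
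\end{example}

\section{Conclusion}\label{Sconc}

Misclassification hides the first stage, but the reduced form can contain enough information to recover it. When the marginal agents' outcomes follow unknown finite-dimensional exponential families, this happens exactly under essential heterogeneity on the odds-ratio scale. The MTE is then identified without any restriction on the measurement error. Under regularity conditions, it can be estimated at the usual nonparametric rate.

The approach requires a continuous instrument and one sufficiently rich outcome. It does not apply to data with only a binary outcome. I have not studied the computation of the estimator, whose criterion is nonconvex, or inference that remains valid when heterogeneity is weak. Both matter for empirical work.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Acerenza, S. (2024). Partial identification of marginal treatment effects with discrete instruments and misreported treatment. \emph{Oxford Bulletin of Economics and Statistics} 86.

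Acerenza, S., K. Ban, and D. K\'edagni (2021). Local average and marginal treatment effects with a misclassified treatment. arXiv:2105.00358, as subsequently revised.

Black, D., S. Sanders, and L. Taylor (2003). Measurement of higher education in the Census and Current Population Survey. \emph{Journal of the American Statistical Association} 98.

Calvi, R., A. Lewbel, and D. Tommasi (2022). LATE with missing or mismeasured treatment. \emph{Journal of Business \& Economic Statistics} 40.

Carneiro, P. and S. Lee (2009). Estimating distributions of potential outcomes using local instrumental variables with an application to changes in college enrollment and wage inequality. \emph{Journal of Econometrics} 149.

DiTraglia, F. and C. Garc\'ia-Jimeno (2019). Identifying the effect of a mis-classified, binary, endogenous regressor. \emph{Journal of Econometrics} 209.

Heckman, J. and B. Honor\'e (1990). The empirical content of the Roy model. \emph{Econometrica} 58.

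Heckman, J., S. Urzua, and E. Vytlacil (2006). Understanding instrumental variables in models with essential heterogeneity. \emph{Review of Economics and Statistics} 88.

Jaffe, D. (1996). Functorial structure of units in a tensor product. \emph{Transactions of the American Mathematical Society} 348.

Kasahara, H. and K. Shimotsu (2022). Identification of regression models with a misclassified and endogenous binary regressor. \emph{Econometric Theory} 38.

Khemakhem, I., D. Kingma, R. Monti, and A. Hyv\"arinen (2020). Variational autoencoders and nonlinear ICA: A unifying framework. \emph{Proceedings of AISTATS}.

Kitamura, Y. and L. Laage (2018). Nonparametric analysis of finite mixtures. arXiv:1811.02727.

Lee, L.-F. (1983). Generalized econometric models with selectivity. \emph{Econometrica} 51.

Lee, L.-F. and R. Porter (1984). Switching regression models with imperfect sample separation information, with an application on cartel stability. \emph{Econometrica} 52.

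Possebom, V. (2021). Crime and mismeasured punishment: Marginal treatment effect with misclassification. arXiv:2106.00536.

Quandt, R. (1972). A new approach to estimating switching regressions. \emph{Journal of the American Statistical Association} 67.

Rosenlicht, M. (1976). On Liouville's theory of elementary functions. \emph{Pacific Journal of Mathematics} 65.

Stone, C. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Annals of Statistics} 10.

Sweedler, M. (1970). A units theorem applied to Hopf algebras and Amitsur cohomology. \emph{American Journal of Mathematics} 92.

Teicher, H. (1963). Identifiability of finite mixtures. \emph{Annals of Mathematical Statistics} 34.

Tommasi, D. and L. Zhang (2024). Bounding program benefits when participation is misreported. \emph{Journal of Econometrics} 238.

Ura, T. (2018). Heterogeneous treatment effects with mismeasured endogenous treatment. \emph{Quantitative Economics} 9.

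van der Put, M. and M. Singer (2003). \emph{Galois Theory of Linear Differential Equations}. Springer.

Yanagi, T. (2019). Inference on local average treatment effects for misclassified treatment. \emph{Econometric Reviews} 38.

Zhou, Y. and E. Tchetgen Tchetgen (2024). Causal inference with a hidden treatment. arXiv:2405.09080.

\endgroup

\appendix

\section{Proofs of the main results}\label{App}

\subsection{Proof of Proposition \ref{PropSep}}\label{ProofSep}

In this proof, ``analytic'' means real analytic, with complex values allowed. A ``manifold'' is a connected embedded analytic submanifold of a Euclidean space, possibly a point. Steps 3 and 4 use the shortest-relation technique of differential algebra (see Rosenlicht, 1976; van der Put and Singer, 2003). Step 5 is a case of the theorem of Rosenlicht and Sweedler on units of tensor products (see Sweedler, 1970; Jaffe, 1996), for which I include a direct proof.

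\medskip\noindent\emph{Step 1: Reduction to analytic functions.}
Collect in a map into $\mathbb{R}^N$ the real and imaginary parts of all functions of the first variable that appear in the $L_j$ and $Q_j$. Denote its value by $x$. Do the same for the second variable, with value $v$. Every $L_j$ and $Q_j$ is then a bilinear form in $(x,v)$, and
\[
F(x,v)=\sum_jQ_j(x,v)\,e^{L_j(x,v)}
\]
is analytic. Replace the two measures by equivalent finite measures, and let $\rho$ and $\rho'$ be their images under these maps. Then $F=0$ almost everywhere for $\rho\otimes\rho'$.

Call a Borel set $E$ \emph{good} if $\rho(E)>0$ and $E$ lies in a manifold $M$ with the following property: every analytic function on $M$ that vanishes on a subset of $E$ of positive $\rho$-measure vanishes on all of $M$.

Every Borel set $E_0$ of positive measure contains a good set. To see this, choose a manifold $M$ of smallest dimension with $\rho(M\cap E_0)>0$, and let $E=M\cap E_0$. Let $g$ be a real-valued analytic function on $M$ that is not identically zero. If $M$ is a point, $g$ has no zeros. Otherwise, in local coordinates, some derivative of $g$ is nonzero at each zero of $g$. So each zero lies in a set $\{\partial^\alpha g=0,\ \nabla\partial^\alpha g\ne0\}$ for some multi-index $\alpha$. By the implicit function theorem, the zeros of $g$ are covered by countably many manifolds of lower dimension. Each of these meets $E_0$ in a null set. Complex-valued functions are handled through their real and imaginary parts. Thus $E$ is good.

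A maximal disjoint family of good sets is therefore countable and covers $\mathbb{R}^N$ up to a $\rho$-null set. Choose such a family for $\rho'$ too. The blocks in the proposition are the preimages of the products $E\times E'$ of members of the two families.

Fix such a product, with manifolds $M$ and $M'$. By Fubini's theorem, for almost every $x\in E$ the function $F(x,\cdot)$ vanishes almost everywhere on $E'$, and hence on all of $M'$. So, for every $v\in M'$, the function $F(\cdot,v)$ vanishes almost everywhere on $E$, and hence on all of $M$. Therefore $F\equiv0$ on $M\times M'$.

\medskip\noindent\emph{Step 2: The classes.}
Put $i$ and $j$ in the same class if $L_i-L_j$ is a function of $x$ plus a function of $v$ on $M\times M'$. These functions can be taken analytic. Part (a) holds by construction. If $M$ or $M'$ is a point, there is a single class and (b) holds too. Assume from now on that both have positive dimension.

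Additivity of an analytic kernel $L$ is equivalent to the identity
\[
L(x,v)-L(x,v')-L(x',v)+L(x',v')=0 .
\]
By analytic continuation, neither the classes nor the identities in (b) change if $M$ and $M'$ are replaced by nonempty open subsets. I may thus take them to be coordinate cubes.

Let $\mathbb A$, $\mathbb B$ and $\mathbb F$ be the fields of fractions of the analytic functions on $M$, on $M'$ and on $M\times M'$. Let $\cR\subseteq\mathbb F$ be the ring of finite sums $\sum_k a_kb_k$ with $a_k\in\mathbb A$ and $b_k\in\mathbb B$. Write $\partial$ for any coordinate derivative on $M$. It maps $\cR$ to itself and annihilates $\mathbb B$. Conversely, an element of $\mathbb F$ annihilated by every $\partial$ lies in $\mathbb B$. Indeed, it is independent of $x$ on a small cube where its denominator does not vanish, and this identity extends analytically.

The sum of the terms in one class equals an element of $\cR$ times $e^{L_j}$, for any $j$ in that class. So it suffices to prove that exponentials taken from distinct classes are linearly independent over $\cR$.

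\medskip\noindent\emph{Step 3: A nonzero ideal of $\cR$ that is stable under every $\partial$ contains $1$.}
Take a nonzero element $\sum_{k=1}^ma_kb_k$ of the ideal with $m$ as small as possible. The $b_k$ are linearly independent over $\mathbb C$. After multiplying by $1/a_1$, assume that $a_1=1$. Then $\sum_{k\ge2}(\partial a_k)b_k$ belongs to the ideal and has fewer terms, so it is zero. Clearing denominators and using the independence of the $b_k$ at each $x$ gives $\partial a_k=0$. All the $a_k$ are thus constant. The chosen element is a nonzero member of $\mathbb B$, and so it is invertible in $\cR$.

\medskip\noindent\emph{Step 4: A shortest relation.}
Suppose there is a nontrivial relation over $\cR$ among exponentials from distinct classes. Take one with the fewest terms, and label its exponentials $e^{L_1},\dots,e^{L_p}$. Clearly $p\ge2$. The set
\[
\cR\cap\sum_{k=2}^p\cR\,e^{L_k-L_1}
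\]
is a nonzero ideal of $\cR$. It is stable under $\partial$ because $\partial(L_k-L_1)\in\cR$. By Step 3, there are $c_k\in\cR$ with
\[
1=\sum_{k=2}^pc_k\,e^{L_k-L_1}.
\]
Minimality of $p$ gives $c_2\ne0$. Applying $\partial$ yields a relation with at most $p-1$ terms, so all its coefficients vanish. In particular, $\partial(c_2e^{L_2-L_1})=0$ for every $\partial$. Hence $c_2e^{L_2-L_1}$ is a nonzero element of $\mathbb B$, and $G:=e^{L_1-L_2}$ lies in $\cR$. Exchanging the indices $1$ and $2$ shows that $1/G\in\cR$ as well.

\medskip\noindent\emph{Step 5: $G$ is a product.}
Shrink the cubes so that the finitely many denominators in the representations of $G$ and $1/G$ do not vanish. There are then finite-dimensional complex spaces $V$ and $V'$ of analytic functions on $M'$ such that $G(x,\cdot)\in V$ and $1/G(x,\cdot)\in V'$. Both depend continuously on $x$.

Let $\mu$ be the linear map on $V\otimes V'$ given by multiplication of functions, and put
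\[
\mathcal T=\{\omega\in V\otimes V'\colon \operatorname{rank}\omega\le1,\ \mu(\omega)=1\}.
\]
This is a complex algebraic set. A product of two nonzero analytic functions on a cube is nonzero. So $\mu$ does not vanish on the compact set of rank-one tensors of unit norm. It follows that $\|\mu(\omega)\|\ge c\|\omega\|$ for some $c>0$ and all $\omega$ of rank one, and therefore $\mathcal T$ is bounded. A bounded algebraic subset of a complex vector space is finite.

The continuous map $x\mapsto G(x,\cdot)\otimes(1/G(x,\cdot))$ sends the connected cube $M$ into $\mathcal T$, so it is constant. Hence all the functions $G(x,\cdot)$ are proportional, which gives
\[
G(x,v)\,G(x',v')=G(x,v')\,G(x',v).
\]
The double difference of $L_1-L_2$ in Step 2 thus takes values in $2\pi i\,\mathbb Z$. It is continuous and vanishes when $x=x'$, so it is zero. Then $1$ and $2$ belong to the same class, which is a contradiction. This proves (b). \qed

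\subsection{Proof of Theorem \ref{ThmID}(b)}\label{ProofID}

After the change of variables $u=P_D(z)$, there is a block $A\times B\subseteq\cY\times\cZ$ on which $H_1=\alpha(y)\beta(z)H_0$ almost everywhere, with $\alpha$ and $\beta$ positive and measurable. If $\theta$ is not almost everywhere zero on $B$, replace $B$ by its subset where $\theta\ne0$. Shrinking the block further, assume that $\alpha\ge2\epsilon$ on $A$ and $\beta\le1/(2\epsilon)$ on $B$, for some $\epsilon>0$. Define
\[
\Omega(y,z)=\epsilon\,\beta(z)H_0(y,z)\mathbf 1_A(y)\mathbf 1_B(z),\qquad \tilde H_d=H_d-\Omega .
\]
Outside the block, $\tilde H_d=H_d$. On the block,
\[
\tilde H_1=H_1\cdot\big(1-\epsilon/\alpha(y)\big),\qquad \tilde H_0=H_0\cdot\big(1-\epsilon\beta(z)\big).
\]
So $H_d/2\le\tilde H_d\le H_d$, and $\log\tilde H_d$ differs from $L_d$ by a kernel of rank one.

Let $\omega(z)=\int\Omega(y,z)\,d\lambda(y)$, which is positive almost everywhere on $B$. Define
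\[
\tilde P_D(z)=P_D(z)-\int_{\zl}^z\omega(\zeta)\,d\zeta .
\]
Then $\tilde P_D'=\int\tilde H_0\,d\lambda=\int\tilde H_1\,d\lambda\ge P_D'/2$, so Assumption \ref{A2} holds. Take $\tilde U$ uniform and $(\tilde Y_0,\tilde Y_1,\tilde U)$ independent of $Z$, with the following distributions given $\tilde U=u$.
\begin{enumerate}
\item If $u<P_D(\zl)$, keep the original conditional distribution of $(Y_0,Y_1)$.
\item If $u=\tilde P_D(z)$, let $\tilde Y_0$ and $\tilde Y_1$ be independent, with densities $\tilde H_d(\cdot,z)/\tilde P_D'(z)$.
\item If $u>\tilde P_D(\zu)$, let $\tilde Y_0=\tilde Y_1$ have the distribution proportional to the measure
\[
E\mapsto\Pb[Y_0\in E,\ U>P_D(\zu)]+\int_{\cZ}\int_E\Omega\,d\lambda\,dz .
\]
The total mass of this measure is $1-\tilde P_D(\zu)$.
\end{enumerate}
First moments are finite because $0\le\Omega\le H_d$. Thus Assumptions \ref{A1} and \ref{A3} hold.

Now compare the outcome distributions given $Z=z$ in the two structures. The treated marginal agents lose the density $\int_{\zl}^z\Omega(\cdot,\zeta)\,d\zeta$. The untreated marginal agents lose $\int_z^{\zu}\Omega(\cdot,\zeta)\,d\zeta$. The never-takers gain the sum of the two. So $(\tilde Y,Z)$ and $(Y,Z)$ have the same distribution. Drawing $\tilde T$ from the observed conditional distribution of $T$ given $(Y,Z)$ matches the distribution of all the data.

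Finally, $\tilde P_D'<P_D'$ almost everywhere on $B$. Since $\tilde H_1-\tilde H_0=S$, we have $\tilde\theta=\theta\,P_D'/\tilde P_D'$. This differs from $\theta$ at almost every point of $B$ where $\theta\neq0$. \qed

\subsection{Proof of Theorem \ref{ThmEst}}\label{ProofEst}

A kernel has rank at most $R$ exactly when all its $(R+1)\times(R+1)$ minors vanish. With the Arzel\`a--Ascoli theorem, this shows that each $\cL_R$ is compact in the sup norm. The factors in a minimal factorization are linear combinations of sections of the kernel. Hence $g_d$, $k_d$, $a$ and $b$ are Lipschitz. Also, $\|\cdot\|_*$ is a norm on continuous kernels and is bounded by a multiple of the sup norm.

\medskip\noindent\emph{Step 1: Localization.}
Suppose that (a) fails. Then there are $L^n\in\cL_{R_0}\times\cL_{R_1}$ such that, with $\delta_d^n=L_d^n-L_d$ and $\epsilon_n=\max_d\|\delta^n_d\|_\infty>0$,
\[
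\|S^n-S\|_*/\epsilon_n\to0 .
\]
Since $\epsilon_n\le2C_0$, we have $\|S^n-S\|_*\to0$. By Corollary \ref{CorUnique}(a) and continuity, every limit point of $L^n$ equals $L$. Compactness gives $\epsilon_n\to0$.

\medskip\noindent\emph{Step 2: Linearization.}
For each $d$, choose lists $\mathbf y$ and $\mathbf z$ of $R_d$ points such that the matrix $L_d(\mathbf y,\mathbf z)$ is invertible. For large $n$, so is $L^n_d(\mathbf y,\mathbf z)$. The rank bound then gives
\[
L^n_d(y,z)=L^n_d(y,\mathbf z)\,L^n_d(\mathbf y,\mathbf z)^{-1}\,L^n_d(\mathbf y,z).
\]
Expand this expression around $L_d$. Each first-order term retains the factor $L_d(\mathbf y,z)$, which is linear in $k_d(z)$, or the factor $L_d(y,\mathbf z)$, which is linear in $g_d(y)$. Therefore, uniformly in $(y,z)$,
\begin{equation}\label{EqLin}
\delta^n_d(y,z)/\epsilon_n=p^n_d(y)^\top k_d(z)+g_d(y)^\top q^n_d(z)+O(\epsilon_n),
\end{equation}
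where $p_d^n$ and $q_d^n$ are continuous and uniformly bounded. Stack them as $p^n=(p^n_1,p^n_0)$ and $q^n=(q^n_1,q^n_0)$. Expanding the exponentials gives $(S^n-S)/\epsilon_n=\Delta_n+O(\epsilon_n)$, where
\[
\Delta_n(y,z)=a(y,z)^\top p^n(y)+b(y,z)^\top q^n(z).
\]
Hence $\|\Delta_n\|_*\to0$.

\medskip\noindent\emph{Step 3: Passing to the limit.}
The kernel $a$ is Lipschitz and $\|I_2\Delta_n\|_\infty\to0$. Integration by parts in $z$ therefore shows that $\int a(y,z)\Delta_n(y,z)\,dz\to0$ uniformly in $y$. The Gram matrix $\Sigma(y)=\int a(y,z)a(y,z)^\top dz$ is continuous, and it is invertible for every $y$ by Assumption \ref{A5}. So, uniformly in $y$,
\[
p^n(y)=-\Sigma(y)^{-1}\int a(y,z)\,b(y,z)^\top q^n(z)\,dz+o(1).
\]
The leading terms are uniformly bounded and equicontinuous in $y$. Thus $p^n$ converges uniformly along a subsequence. The same argument, with $b$ and $I_1$, shows that $q^n$ converges uniformly along a further subsequence.

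By \eqref{EqLin}, $\delta_d^n/\epsilon_n$ then converges uniformly to a continuous finite-rank kernel $Q_d$, with $\max_d\|Q_d\|_\infty=1$. Since $\|\Delta_n\|_*\to0$, the limits satisfy $Q_1H_1=Q_0H_0$. Corollary \ref{CorUnique}(b) and continuity give $Q_0=Q_1=0$. This contradiction proves (a).

\medskip\noindent\emph{Step 4: The estimator.}
By the triangle inequality, for every $\tilde L$,
\begin{equation}\label{EqCrit}
\big|\hat C(\tilde L)-\|\tilde S-S\|_*\big|\le\hat C(L)=O_p(r_n).
\end{equation}
In particular, the true ranks meet the threshold $\tau_n$ with probability tending to one.

Any other pair of ranks whose sum is at most $R_0+R_1$ has $\tilde R_d<R_d$ for some $d$. By Corollary \ref{CorUnique}(a) and compactness, $\|\tilde S-S\|_*$ is bounded away from zero on $\cL_{\tilde R_0}\times\cL_{\tilde R_1}$. There are finitely many such pairs. By \eqref{EqCrit} and $\tau_n\to0$, they all fail the threshold with probability tending to one.

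When the true ranks are selected, $\hat C(\hat L)\le\hat C(L)$. Then \eqref{EqCrit} gives $\|\hat S-S\|_*\le2\hat C(L)$, and part (a) gives $\max_d\|\hat H_d-H_d\|_\infty=O_p(r_n)$. The outcome is bounded, and both $\int H_1\,dy$ and $\int\hat H_1\,dy$ are at least $e^{-C_0}(\overline y-\underline y)$. The rates for $\hat P_D'$ and $\hat\theta$ now follow from the formulas in Theorem \ref{ThmID}(a). \qed

\end{document}
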